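\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ch}[1]{\|#1\|_{\mathrm{ch}}}

\begin{document}

\title{Error Bounds at Long Times for the Non-Markovian Kinetic Equation of a Quenched Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second-order non-Markovian kinetic equation gives the momentum distribution of lattice fermions after an interaction of strength $\alpha$ is switched on in a Fermi sea. In an energy-weighted norm the predicted change has order $\alpha^2$, and the error is $o(\alpha^2)$ for $t\ll\alpha^{-3/2}|\log\alpha|^{-3}$. This holds in every dimension and uniformly in the volume. For the half-filled XXZ chain we remove the restriction on time: the one-particle density matrix stays within $\mathcal O(\alpha^{2+1/6})$ of its second-order plateau value, in mean square over every long time window, however late.
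\end{abstract}

\section{Introduction}

How an isolated many-body system relaxes after a sudden change of its Hamiltonian is a basic question of statistical mechanics. A standard example is a Fermi sea in which a weak interaction is switched on. Perturbation theory predicts that the momentum distribution changes by an amount of order $\alpha^2$ and then rests on a prethermal plateau~\cite{MK,KWE}.

Nessi and Iucci~\cite{NI} treated this problem with the projection operator technique. They obtained a closed equation with memory, versions of which also appear in~\cite{ESY,SK}, and tested it on the XXZ chain. Their remainder is formally $\mathcal O(\alpha^3)$. Its dependence on time and volume is not controlled, and they left the error analysis open.

The rigorous results we know of concern other regimes. Zhao, Marvian and Tong~\cite{ZMT} prove volume-uniform convergence of the Dyson series for local expectation values when $\alpha t^{2d+1}$ is small, $d$ being the dimension. They reach small $\alpha t$ in the normalized Frobenius norm, which does not control a given state. C\'ardenas and Chen~\cite{CC} study states near a Fermi ball in a box of fixed size, with a coupling that decreases with the particle number. Madsen, Nam, Spohn and Tran~\cite{MNST} reach times of order $\alpha^{-2}$ for equilibrium correlations at positive temperature in $d\ge4$. Even a full derivation of the Boltzmann limit would not answer the present question. The Fermi sea is a stationary solution of the Boltzmann equation, so the effect of interest would lie inside the error term.

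Here we bound the error by a quantity smaller than the effect, for times much longer than $1/\alpha$. For the XXZ chain, whose quench has been studied numerically~\cite{KRSM,CCE}, we obtain such a bound at arbitrarily late times.

The proof does not sum the perturbation series. We follow one four-point amplitude to first order, and show that the excitations it describes carry all the available energy. Energy conservation then fixes the momentum distribution to second order. This is a modulated energy argument in the spirit of~\cite{Yau,Brenier}. The square we complete, a field plus a cubic correction, is of the kind used by Hastings~\cite{Hastings} for ground state energies. The connection between plateaus and conserved charges was developed perturbatively in~\cite{KWE}.

\section{Model and statement of the results}

We consider spinless fermions on $(\mathbb Z/L\mathbb Z)^d$ with
\begin{equation}
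H=H_0+\alpha H_1=\sum_k\epsilon(k)c_k^\dagger c_k+\frac\alpha2\sum_{x,y}v(x-y)n_xn_y,
\qquad \epsilon(k)=-2\sum_{j=1}^d\cos k_j-\epsilon_F .
\end{equation}
Here $\alpha>0$, and $v$ is real, even and of finite range, with $v(0)=0$. We fix $|\epsilon_F|<2d$ and exclude $\epsilon_F=0$ when $d=2$, so that the density of states is bounded near the Fermi level. The initial state is the Fermi sea $\Omega$, with occupation $f_0=1_{\{\epsilon<0\}}$. Expectations in $\Psi_t=e^{-iHt}\Omega$ are denoted by $\ev\cdot_t$, and $f(k,t)=\ev{c_k^\dagger c_k}_t$. By reflection symmetry $f$ is even in $k$.

We write $\int dk=L^{-d}\sum_k$, $e=|\epsilon|$, $\sigma=1-2f_0$ and $\bar f=1-f$. With $k_4=k_1+k_2-k_3$, put
\[
U=\hat v(k_1-k_3)-\hat v(k_1-k_4),\qquad \Delta=\epsilon(k_1)+\epsilon(k_2)-\epsilon(k_3)-\epsilon(k_4).
\]
In this notation the equation of~\cite{NI} is
\begin{equation}\label{kin}
f(k_1,t)=f_0(k_1)-\alpha^2\!\int\! dk_2dk_3\,U^2\!\int_0^t\! ds\,\frac{\sin[(t-s)\Delta]}{\Delta}
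\big(f_1f_2\bar f_3\bar f_4-\bar f_1\bar f_2f_3f_4\big),
\end{equation}
where $f_i=f(k_i,s)$. We call its solution $f^{\rm kin}$ and reserve $f$ for the exact distribution.

Let $\theta=1$ if $k_1,k_2$ lie on one side of the Fermi surface and $k_3,k_4$ on the other, and $\theta=0$ otherwise. Let $E=\sum_ie(k_i)$, which equals $|\Delta|$ when $\theta=1$. The first iterate of \eqref{kin} and its plateau value are
\begin{equation}\label{f2}
f^{(2)}=f_0+\alpha^2\sigma\!\int\! dk_2dk_3\,\theta U^2\frac{1-\cos Et}{E^2},\qquad
f^{\rm pl}=f_0+\alpha^2\sigma\!\int\! dk_2dk_3\,\frac{\theta U^2}{E^2}.
\end{equation}
Finally, set
\[
\ell=\log(1/\alpha),\qquad \kappa(t)=\alpha^{1/2}\ell\,(1+t)^{1/3}.
\]
Throughout, $\alpha$ is sufficiently small and $L\ge L_0(\alpha)$. The threshold $L_0$ does not depend on time. Constants implied by $\lesssim$ and $\mathcal O$ are independent of $\alpha$, $L$ and time.

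\begin{theorem}\label{T1}
For all $t\ge0$ with $\kappa(t)\le1$, the solution of \eqref{kin} exists and
\begin{equation}
\int dk\,e(k)\,\big|f(k,t)-f^{\rm kin}(k,t)\big|\lesssim\alpha^2\kappa(t)^{1/4}.
\end{equation}
The same bound holds with $f^{(2)}$ in place of $f^{\rm kin}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=1$, $\epsilon_F=0$, $L\equiv2\pmod 4$ and $H_1=\pm\sum_xn_xn_{x+1}$. For each fixed $x$ and every bounded interval $I\subset\mathbb R$ with $|I|\ge1$,
\begin{equation}\label{eqT2}
\left(\frac1{|I|}\int_Idt\,\Big|\ev{c_0^\dagger c_x}_t-\int dk\,e^{ikx}f^{\rm pl}(k)\Big|^2\right)^{1/2}
\lesssim\alpha^2\big(|I|^{-1/5}+\alpha^{1/6}\big).
\end{equation}
The constant depends only on $x$.
\end{theorem}

Theorem~\ref{T2} includes the kinetic energy, $x=1$. It applies to infinite-time averages taken either before or after the thermodynamic limit.

\subsection{Particles and holes}

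Set $a_p=c_p$ outside the Fermi sea and $a_p=c^\dagger_{-p}$ inside. Then $a_p\Omega=0$, and $a_p$ lowers the total momentum by $p$. Write
\[
n_p=\ev{a_p^\dagger a_p}_t=\sigma(p)\big(f(p,t)-f_0(p)\big),\qquad n=\int dp\,n_p,\qquad \mathcal E=\int dp\,e(p)n_p .
\]
For a function of $m$ momenta, let
\[
a(F)=L^{-dm/2}\sum F(p_1,\dots,p_m)\,a_{p_m}\cdots a_{p_1}.
\]
For $m=1$ we have $\|a(\varphi)\|=\|\varphi\|_2$. Since $\Psi_t$ has definite momentum, $\|a(\varphi)\Psi_t\|^2=\int|\varphi|^2n_p$.

The \emph{site annihilators} are $a_{x,+}=a(\bar f_0e^{ipx})$ and $a_{x,-}=a(f_0e^{ipx})$, so that $c_x=a_{x,+}+a_{x,-}^\dagger$. A \emph{monomial at $x$} is a normal ordered product of site annihilators and their adjoints, located within a bounded distance of $x$. Normal ordering gives
\[
H={\rm const}+K+\alpha W,\qquad K=\sum_pe_\alpha(p)a_p^\dagger a_p,\qquad e_\alpha=\sigma(\epsilon+\alpha\Sigma)=e+\mathcal O(\alpha).
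\]
Here $\Sigma(k)=\int dk'\,[\hat v(0)-\hat v(k-k')]f_0(k')$ is the Hartree--Fock shift, and $W$ is the sum over $x$ of finitely many quartic monomials at $x$. Let $W_0$ be the part of $W$ with four annihilators, and put
\[
w=W\Omega=W_0^\dagger\Omega,\qquad E_\alpha=\sum_ie_\alpha(k_i),\qquad O(u)=e^{iKu}Oe^{-iKu}.
\]
The vector $w$ has amplitude $\pm L^{-d}U$ on each momentum-conserving configuration of two particles and two holes. Hence, for any function $h$,
\begin{equation}\label{occ}
\|a_{k_1}h(K)w\|^2=\frac12\int dk_2dk_3\,\theta U^2|h(E_\alpha)|^2 .
\end{equation}

\subsection{Three estimates}

Integrals of functions of $\theta$, $E$ or $\Delta$ run over $k_1,k_2,k_3$ unless other variables are shown.

\begin{lemma}\label{free}
For $\delta\ge\alpha$, $|u|\le\alpha^{-2}$ and $0\le t\le\alpha^{-2}$:
\begin{enumerate}
\item[(a)] $\int dk\,1_{\{e\le\delta\}}\lesssim\delta$, and hence $\int1_{\{E\le\delta\}}\lesssim\delta^3$.
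\item[(b)] For $\varphi=f_0$ or $\bar f_0$, $\ \sup_x|\int dp\,\varphi\, e^{ipx-iue_\alpha}|\lesssim(1+|u|)^{-1/3}$. The same holds with $e$ in place of $e_\alpha$.
\item[(c)] $|\int e^{iu\Delta}|\lesssim\log(2+|u|)/(1+|u|)$, and $\int(\alpha^2+\Delta^2)^{-1}\lesssim\ell^2/\alpha$.
\item[(d)] $\sup_{k_1}\int dk_2dk_3\min(t,|\Delta|^{-1})\lesssim(1+t)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At fixed $\alpha$ these are Riemann sums that converge uniformly in the parameters. Uniformity in $x$ in (b) follows by approximating the integrand in $L^1$ by trigonometric polynomials. It is therefore enough to treat the integrals.

Part (a) is the bound on the density of states.

For (b), fix all components of $p$ but one. The domain is then an arc. On it the absolute values of the second and third derivatives of $e_\alpha$ have a sum bounded below. Van der Corput's lemma~\cite{Stein}, applied on a bounded number of intervals, gives the claim.

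For (c), integrate at fixed $k_1+k_2$ to get
\[
\int e^{iu\Delta}=\Big[\int_{-\pi}^{\pi}\frac{dq}{2\pi}J_0\big(4u\cos(q/2)\big)^2\Big]^d .
\]
The bound $|J_0(z)|\lesssim(1+|z|)^{-1/2}$ gives the first claim. The second follows from $(\alpha^2+\Delta^2)^{-1}=\alpha^{-1}\int_0^\infty e^{-\alpha u}\cos(u\Delta)\,du$.

For (d) it suffices that, at fixed $k_1$, the set $\{|\Delta|\le\eta\}$ has measure $\lesssim\eta^{2/3}$ for small $\eta$. The computation in (c) gives $|\int dk_2dk_3\,e^{iu\Delta}|\lesssim(1+|u|)^{-d/2}$. For $d\ge2$ the measure is therefore at most $2\int dk_2dk_3\,\eta^2/(\eta^2+\Delta^2)\lesssim\eta\log(1/\eta)$. For $d=1$,
\[
|\Delta|=8\,\Big|\cos\frac{k_1+k_2}2\Big|\,\Big|\sin\frac{k_3-k_2}2\Big|\,\Big|\sin\frac{k_1-k_3}2\Big| .
\]
Any two of the three factors are independent, and each is below $s$ with probability at most $s$. If $|\Delta|\le\eta$, the two smallest factors $X\le Y$ satisfy $XY^2\le\eta$. The measure is thus bounded by a sum of six terms of the form $\mathbb E\min(Y,\eta/Y^2)\lesssim\eta^{2/3}$.
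\end{proof}

\begin{lemma}\label{energy}
At all times $\mathcal E\lesssim\alpha^2$ and $n\lesssim\alpha$. If $b_i=a(\varphi_i)$ with $\|\varphi_i\|_\infty\le1$, then
\begin{equation}\label{ann}
\|b_1\Psi_t\|\lesssim\alpha^{1/2},\qquad\|b_1b_2\Psi_t\|\lesssim\alpha\ell^{1/2},\qquad\|b_1b_2b_3\Psi_t\|\lesssim\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Energy conservation reads $\mathcal E=-\alpha L^{-d}(\ev{H_1}_t-\ev{H_1}_0)$. Thus $\beta=\max(\alpha,\mathcal E^{1/2})$ is small. Divide momentum space into dyadic shells $e\asymp2^{-j}$, $j<J$, and a last shell $e\lesssim2^{-J}\asymp\beta$. Let $\mathcal E_j$ be the contribution of shell $j<J$ to $\mathcal E$, and put $\mathcal E_J=\beta^2$. The restriction $b^{(j)}$ of any $b_i$ to shell $j$ satisfies
\[
\|b^{(j)}\|\lesssim2^{-j/2},\qquad\|b^{(j)}\Psi_t\|\lesssim2^{j/2}\mathcal E_j^{1/2}.
\]
Expand a product of $m$ annihilators in shells, and let the factor with the smallest $j$ act first. This gives
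\[
\|b_1\cdots b_m\Psi_t\|\lesssim\sum_{j\le J}2^{(2-m)j/2}\mathcal E_j^{1/2}.
\]
By Cauchy--Schwarz, \eqref{ann} holds with $\beta$ in place of $\alpha$.

In the normal ordered $H_1$, the quadratic part contributes $\mathcal O(n)=\mathcal O(\beta)$ per site. Each quartic monomial contributes $\mathcal O(\beta)$ by the bounds just proved. Hence $\mathcal E\lesssim\alpha\beta$, and so $\beta\lesssim\alpha$.
\end{proof}

In particular, a normal ordered quartic product $O$ of such fields satisfies
\begin{equation}\label{mixed}
|\ev O_t|\lesssim\alpha^{3/2}\quad\text{if $O$ contains both creators and annihilators.}
\end{equation}

Translation invariance controls sums over space without an $\ell^1$ bound on their coefficients. If $O_x$ are the translates of an operator $O_0$, then $\sum_x\gamma(x)O_x\Psi_t$ is a function of the total momentum applied to $O_0\Psi_t$. Therefore
\begin{equation}\label{planch}
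\Big\|\sum_x\gamma(x)O_x\Psi_t\Big\|\le\|\hat\gamma\|_\infty\|O_0\Psi_t\|,\qquad\hat\gamma(p)=\sum_x\gamma(x)e^{ipx}.
\end{equation}

To iterate this observation, call a kernel a \emph{chain} if, in some order of its variables, it has the form
\[
\prod_{i=1}^m\varphi_i(p_i)\,h_i(p_1+\dots+p_i),\qquad|\varphi_i|,|h_i|\le1 .
\]
Let $\ch F$ be the infimum of the total variation of measures that represent $F$ as a superposition of chains.

\begin{lemma}\label{chain}
For kernels of bounded degree and at all times,
\begin{equation}\label{chainbd}
\Big|\,\|a(F)^\dagger\Psi_t\|^2-\|a(F)^\dagger\Omega\|^2\Big|\lesssim\alpha\ch F^2 .
\end{equation}
In particular, $\|a(F)^\dagger\Psi_t\|\lesssim\|F\|_2+\alpha^{1/2}\ch F$.
\end{lemma}

\begin{proof}
When a chain acts on $\Psi_t$, the factor $h_i$ is a function of the total momentum, inserted after the $i$th annihilator. The first annihilator gives a vector of norm at most $n^{1/2}$, and all the other factors are contractions. Hence $\|a(F)\Psi_t\|\le n^{1/2}\ch F$ for $m\ge1$.

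We may antisymmetrize $F$ without increasing $\ch F$. Let $F_q$ be $F$ with $j$ variables frozen at $q$. Wick's rule gives
\begin{equation}\label{wick}
a(F)a(F)^\dagger=\|a(F)^\dagger\Omega\|^2+\sum_{j=0}^{m-1}\pm\, j!\binom mj^2\int dq_1\cdots dq_j\;a(F_q)^\dagger a(F_q).
\end{equation}
Freezing variables in a chain produces a chain. So $\ch{F_q}\le\ch F$, and \eqref{chainbd} follows.
\end{proof}

\section{Evolution of the momentum distribution}

The main dynamical input is the following statement, which is proved in Section~\ref{sec4}.

\begin{proposition}\label{P}
Let $y$ be a product of four site annihilators. For all $t_0\in\mathbb R$, $|u|\le\alpha^{-2}/2$ and $T\ge0$ with $\kappa(T)\le1$,
\begin{equation}\label{four}
\ev{y(u)}_{t_0+T}=\ev{y(u+T)}_{t_0}-i\alpha\int_0^Tds\,\ev{\Omega,y(u+s)w}+\mathcal O\big(\alpha\kappa(T)\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{T1}}

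Fix $t$ with $\kappa=\kappa(t)\le1$, so that $t\le\alpha^{-3/2}$, and write $\Psi=\Psi_t$. By Lemma~\ref{free}(a), treating the region $E\le\alpha$ separately,
\begin{equation}\label{IR}
\int\theta\min(\alpha^{-3},E^{-2})\lesssim1 .
\end{equation}

\emph{Step 1: the number of excitations.} The energy $e_\alpha$ may be negative near the Fermi surface, so we need to improve on $n\lesssim\alpha$. Let $N_\eta$ count the excitations with $e\le\eta$, where $\eta\ge\alpha$. It commutes with $K$. The commutator $[W,N_\eta]$ consists of the monomials of $W$ with one field restricted to $e\le\eta$, and this field has norm $\lesssim\eta^{1/2}$.

By \eqref{ann}, a term with four annihilators or four creators has expectation $\lesssim\eta^{1/2}\alpha$. By \eqref{mixed}, so do the other terms. Hence $L^{-d}\ev{N_\eta}_t\lesssim\alpha^2\eta^{1/2}t$. The remaining excitations have density at most $\mathcal E/\eta$. Choosing $\eta=(1+t)^{-2/3}$ gives
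\begin{equation}\label{number}
n\lesssim\alpha^2(1+t)^{2/3}\le\alpha\kappa^2 .
\end{equation}

\emph{Step 2: the trial amplitude.} The first-order wave function is
\[
\psi_*=-i\int_0^tds\,e^{-iKs}w,\qquad K\psi_*=(e^{-iKt}-1)w .
\]
To a vector $\zeta=\int d\mu(u)\,e^{-iKu}w$ associate $X_\zeta=\int d\bar\mu(u)\,W_0(-u)$, so that $X_\zeta^\dagger\Omega=\zeta$. If $\mu$ is supported in $|u|\le\alpha^{-2}/2$, Proposition~\ref{P} with $t_0=0$ gives
\begin{equation}\label{lin}
\ev{X_\zeta}_t=\alpha\ev{\zeta,\psi_*}+\mathcal O\big(L^d\alpha\kappa\|\mu\|\big).
\end{equation}

The measure that represents $\psi_*$ has mass $t$, which is too large for our purposes. Put $S=\alpha^{-1/6}$ and
\[
m(E)=\frac1S\int_0^Sdu\,e^{-iEu},\qquad q(E)=i\int_0^Sdu\,\Big(1-\frac uS\Big)e^{-iEu}=\frac{1-m(E)}E .
\]
Then $|m|\le\min(1,2/(S|E|))$, $|q|\lesssim\min(S,1/|E|)$ and $|q'|\lesssim S^2$. Our trial amplitude is
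\[
\psi=(1-m(K))\psi_*=(e^{-iKt}-1)\,q(K)w .
\]
It is represented by a measure of mass at most $S$. The vector $K\psi=(e^{-iKt}-1)(1-m(K))w$ is represented by one of mass at most $4$.

Let $B_p^\dagger=[a_p,X_\psi^\dagger]$ and $\nu(p)=\|B_p^\dagger\Omega\|^2=\|a_p\psi\|^2$. For $|h|\le1$, the operator $L^{-d/2}\sum_ph(p)B_p$ has a cubic kernel with chain norm $\lesssim S$. The vectors $B_p^\dagger\Psi$ have distinct momenta and are therefore orthogonal, as are the $B_p^\dagger\Omega$. Apply Lemma~\ref{chain} with $h$ the indicator of the set where $\|B_p^\dagger\Psi\|^2>\nu(p)$, and then of its complement. This yields
\begin{equation}\label{BB}
\int dp\,\Big|\,\|B_p^\dagger\Psi\|^2-\nu(p)\Big|\lesssim\alpha S^2 .
\end{equation}

\emph{Step 3: completing the square.} Put $R_p=a_p-\alpha B_p^\dagger$. Since $\sum_pe_\alpha a_p^\dagger B_p^\dagger=[K,X_\psi^\dagger]=X_{K\psi}^\dagger$, we have
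\begin{equation}\label{square}
\sum_pe_\alpha\|R_p\Psi\|^2=\ev K_t-2\alpha\,{\rm Re}\ev{X_{K\psi}}_t+\alpha^2\sum_pe_\alpha\|B_p^\dagger\Psi\|^2 .
\end{equation}
Energy conservation gives $\ev K_t=-\alpha\ev W_t$. By \eqref{mixed}, and by \eqref{lin} with $\zeta=w$,
\[
\ev K_t=-2\alpha^2{\rm Re}\ev{w,\psi_*}+\mathcal O(L^d\alpha^2\kappa)=\alpha^2\ev{\psi_*,K\psi_*}+\mathcal O(L^d\alpha^2\kappa).
\]
Evaluate the other two terms of \eqref{square} with \eqref{lin} and \eqref{BB}. The result is
\[
\int dp\,e_\alpha\|R_p\Psi\|^2=\alpha^2L^{-d}\ev{\psi_*-\psi,K(\psi_*-\psi)}+\mathcal O(\alpha^2\kappa+\alpha^3S^2).
\]
The first term on the right is bounded in absolute value by a constant times
\[
\alpha^2\int\theta\,|m(E_\alpha)|^2\min(t,|E_\alpha|^{-1})\lesssim\alpha^2\big(\alpha^3t+S^{-2}\ell\big).
\]
Here we used Lemma~\ref{free}(a). The term $\alpha^3t$ comes from the region $E\le C\alpha$, outside which $E_\alpha\asymp E$.

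Replacing $e_\alpha$ by $e$ on the left costs $\mathcal O(\alpha n+\alpha^3S^2)$, which \eqref{number} controls. We obtain
\[
\mathcal D:=\int dp\,e\,\|R_p\Psi\|^2\lesssim\alpha^2(\kappa+\alpha^{1/3}\ell)\lesssim\alpha^2\kappa^{1/2},
\]
where the last step uses $\alpha^{1/2}\le\kappa\le1$. Now
\[
\big|n_p-\alpha^2\|B_p^\dagger\Psi\|^2\big|\le2n_p^{1/2}\|R_p\Psi\|+\|R_p\Psi\|^2 .
\]
Cauchy--Schwarz and \eqref{BB} therefore give
\begin{equation}\label{nnu}
\int dp\,e\,|n_p-\alpha^2\nu(p)|\lesssim(\mathcal E\mathcal D)^{1/2}+\mathcal D+\alpha^3S^2\lesssim\alpha^2\kappa^{1/4}.
\end{equation}

\emph{Step 4: removing the shift and the cutoff.} By \eqref{occ},
\[
\nu(k_1)=\int dk_2dk_3\,\theta U^2|q(E_\alpha)|^2(1-\cos E_\alpha t).
\]
Let $\nu_0$ be the same expression with $E$ in place of $E_\alpha$. We claim that $\|\nu-\nu_0\|_1\lesssim\alpha^{1/6}$.

The parts without the cosine differ by $\mathcal O(\alpha S^3)$. For $t\le\alpha^{-3/4}$, the cosine parts differ in $L^1$ by $\mathcal O(\alpha S^3+\alpha t)$, by \eqref{IR}.

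For $t>\alpha^{-3/4}$ each cosine part is small by itself. It is a superposition, of mass $\lesssim S^2$, of functions $\int dk_2dk_3\,\theta U^2e^{-iE_\alpha u}$ with $t/2\le|u|\le2t$, or of their unshifted versions. Since $U^2$ is a trigonometric polynomial, each such function is a finite sum of bounded factors times the Fourier transform of a product of three of the kernels in Lemma~\ref{free}(b). These kernels have $\ell^2$ norm at most one. By Plancherel's identity the function has $L^2$ norm $\lesssim t^{-2/3}$. As $S^2t^{-2/3}\le\alpha^{1/6}$, the claim follows.

Next, $e(k_1)\le E$ and $\big|E^2|q(E)|^2-1\big|\lesssim1/(SE)$. With \eqref{IR} this gives
\[
\int dk\,e\,\big|\alpha^2\nu_0-\sigma(f^{(2)}-f_0)\big|\lesssim\alpha^2/S .
\]
Since $\alpha^{1/6}\le\kappa^{1/4}$, \eqref{nnu} proves the theorem for $f^{(2)}$.

\emph{Step 5: the nonlinear equation.} The memory kernel in \eqref{kin} is bounded by $\min(t,|\Delta|^{-1})$, and $|\Delta|$ has the same distribution whichever of the four momenta is held fixed. Consider the right side of \eqref{kin} as a map on functions on $[0,t]$ with $\|f-f_0\|_\infty\le1$. By Lemma~\ref{free}(d) it preserves this set. It is Lipschitz both in $L^\infty_tL^\infty_k$ and in $L^\infty_tL^1_k$, with constant $\lesssim\alpha^2(1+t)^{4/3}=\kappa^4/\ell^4$. It is thus a contraction, and
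\[
\|f^{\rm kin}(t)-f^{(2)}(t)\|_1\lesssim\kappa^4\sup_{s\le t}\|f^{(2)}(s)-f_0\|_1\lesssim\alpha^2\kappa^4
\]
by \eqref{IR}. This completes the proof. \qed

\subsection{All times in a 1D model: proof of Theorem~\ref{T2}}

For $L\equiv2\pmod4$, every momentum is at distance at least $\pi/L$ from $\pm\pi/2$. Lemma~\ref{free}(a) then holds for all $\delta>0$, and $\int\theta E^{-2}\lesssim1$. The shift $\Sigma$ is a constant plus a multiple of $\cos k$. Hence $E_\alpha=\lambda E$ when $\theta=1$, with a number $\lambda=1+\mathcal O(\alpha)$.

Write $C_x(t)=\ev{c_0^\dagger c_x}_t=\int dk\,\cos(kx)f(k,t)$. The particle--hole symmetry $c_x\to(-1)^xc_x^\dagger$ gives $f(k,t)+f(\pi-k,t)=1$, and $f^{\rm pl}$ obeys the same relation. The left side of \eqref{eqT2} therefore vanishes for even $x$. For odd $x$ we have $|\cos kx|\lesssim e(k)$. Thus, for every fixed $x$,
\begin{equation}\label{Cx}
|C_x(t)-C_x(0)|\lesssim\mathcal E\lesssim\alpha^2 .
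\end{equation}
From now on $x$ is odd and $g(k)=\cos kx$.

\emph{Step 1: a conserved charge.} We use the following known property of the XXZ chain~\cite{Tetelman,GM}. Let
\[
h_j=-(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)\pm\alpha(n_j-\tfrac12)(n_{j+1}-\tfrac12).
\]
On the infinite chain, the recursion $Q^{(2)}=\sum_jh_j$, $Q^{(r+1)}=i[\sum_jjh_j,Q^{(r)}]$ produces translation invariant sums of finite-range terms that commute with $Q^{(2)}$. They conserve particle number, so they are local in the fermions as well as in the spins. Their conservation is a local identity, which holds on every sufficiently long ring.

By the recursion, each charge is a polynomial in $\alpha$ whose linear coefficient is at most quartic in the fermions. At $\alpha=0$ it equals $\sum_kg_r(k)c_k^\dagger c_k$, with $g_2=\epsilon$ and $g_{r+1}=\pm\epsilon g_r'$. If $g_r=\cos k\,P(\sin k)$, the recursion sends $P(s)$ to a nonzero multiple of $(1-s^2)P'-sP$. This raises the degree by exactly one. The $g_r$ thus span all functions $\cos k\,P(\sin k)$, and $g$ is one of them. There is therefore a conserved local charge
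\[
Q=\sum_kg(k)c_k^\dagger c_k+\alpha Q_1+\alpha^2Q_2+\cdots ,
\]
with finitely many terms.

Normal order the $Q_j$. For $j\ge2$, the expectation of $Q_j$ per site changes by $\mathcal O(\alpha^{1/2})$, by \eqref{ann}. The quadratic part of $Q_1$ is controlled by \eqref{Cx}, and its mixed quartic terms by \eqref{mixed}. Let $Z$ be the part of $Q_1$ with four annihilators, and let $z$ be its density. This is a finite sum of products of two particle and two hole site annihilators. Conservation of $Q$ gives, at all times,
\begin{equation}\label{charge}
C_x(t)-C_x(0)=-2\alpha\,{\rm Re}\ev z_t+\mathcal O(\alpha^{5/2}).
\end{equation}

Put $K_0=\sum_pe\,a_p^\dagger a_p$ and $\Gamma=\sum_p\sigma g\,a_p^\dagger a_p$. Apply the first-order coefficient of $[H,Q]=0$ to $\Omega$ and project on four excitations. This identifies
\[
\zeta:=Z^\dagger\Omega=\Gamma K_0^{-1}w .
\]
The operator $\Gamma K_0^{-1}$ is bounded on this sector, because $|g|\lesssim e$.

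\emph{Step 2: one time window.} Let $t_0$ be arbitrary and $1\le T\le\alpha^{-6/7}$. For $0\le u\le T$, Proposition~\ref{P} gives
\begin{equation}\label{window}
\ev z_{t_0+u}=-\frac\alpha L\ev{\zeta,K^{-1}w}+\frac\alpha L\ev{\zeta,e^{-iKu}K^{-1}w}+\ev{z(u)}_{t_0}+\mathcal O(\alpha\kappa(T)).
\end{equation}
Insert the first term in \eqref{charge}. By \eqref{occ}, it contributes $\lambda^{-1}\int dk\,g\,(f^{\rm pl}-f_0)$. This is the plateau value up to $\mathcal O(\alpha^3)$.

We bound the next two terms in $L^2(0,T)$ by testing them against a function $\xi$ with $\|\xi\|_2=1$. Then $\|\xi\|_1\le T^{1/2}$. Lemma~\ref{free}(c) and Young's inequality give
\begin{equation}\label{smooth}
\int\theta\,|\hat\xi(E_\alpha)|^2\le\sum_\pm\int|\hat\xi(\pm\lambda\Delta)|^2\lesssim\log^2(2+T).
\end{equation}
By Cauchy--Schwarz and $\int\theta E^{-2}\lesssim1$, the second term of \eqref{window} has $L^2$ norm $\lesssim\alpha\log(2+T)$.

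For the third term, split the last annihilator of each product in $z$ at the energy $\eta=T^{-1/2}\ge\alpha$. By \eqref{ann}, the part with $e\le\eta$ contributes $\lesssim\alpha\eta^{1/2}T^{1/2}$ to $\int\xi(u)\ev{z(u)}_{t_0}du$.

In the other part only zero total momentum contributes. The wave function of the last annihilator can therefore be written as a function of the sum of the other three momenta. This part becomes $\ev{a(F)\,a(1_{\{e>\eta\}})}_{t_0}$, where $F$ is cubic, $\ch F\lesssim T^{1/2}$, and $\|F\|_2\lesssim\log(2+T)$ by \eqref{smooth}. By Lemmas~\ref{energy} and~\ref{chain}, its size is at most a constant times
\[
\alpha\eta^{-1/2}\big(\log(2+T)+\alpha^{1/2}T^{1/2}\big).
\]
The third term of \eqref{window} thus has $L^2$ norm $\lesssim\alpha T^{1/4}\log(2+T)$.

For $I=[t_0,t_0+T]$, the left side of \eqref{eqT2} is therefore
\[
\lesssim\alpha^2\big(T^{-1/4}\log(2+T)+\kappa(T)\big)\lesssim\alpha^2\big(T^{-1/5}+\alpha^{3/14}\ell\big).
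\]
A longer interval is divided into windows with $T\asymp\alpha^{-6/7}$. Since $6/35$ and $3/14$ both exceed $1/6$, the theorem follows. \qed

\section{Evolution of higher order correlations}\label{sec4}

We now prove Proposition~\ref{P}. The argument uses only the estimates of Section~2.

Write $\mathcal L_0=i[K,\cdot\,]$ and $\mathcal L_1=i[W,\cdot\,]$. For $0\le s\le T$ put
\[
r=u+T-s,\qquad Y=y(r)=b_1b_2b_3b_4,\qquad\rho=(1+|r|)^{-1/3},
\]
where the $b_i$ are the freely evolved site annihilators. In this section $\Psi=\Psi_{t_0+s}$, and $\ev\cdot$ denotes the expectation in $\Psi$. Since $(\partial_s+\mathcal L_0)Y=0$,
\begin{equation}\label{dY}
\frac d{ds}\ev Y=\alpha\ev{\mathcal L_1Y}.
\end{equation}
Let $Y_i$ be the product $Y$ with $b_i$ omitted.

\subsection{Contractions}

Move the $b_i$ to the right of $W$. For $m=3$ or $4$, Wick's rule gives
\begin{equation}\label{contr}
\mathcal L_1(b_1\cdots b_m)=\sum_{\emptyset\ne I\subset\{1,\dots,m\}}W_I\prod_{j\notin I}b_j ,
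\end{equation}
where signs are absorbed in $W_I$. Each $W_I$ is a finite linear combination of sums $\sum_x\gamma(x)O_x$. Here $O_x$ is a monomial at $x$ of degree $4-|I|$, and $\gamma$ is a product of $|I|$ contractions $\{b_i,a^\dagger_{x+x',\pm}\}$.

Each contraction has $\ell^2$ norm at most one, and its Fourier transform is bounded by one. By Lemma~\ref{free}(b) its supremum is $\lesssim\rho$. Consequently
\begin{equation}\label{gamma}
\|\hat\gamma\|_\infty\le1,\qquad\|\gamma\|_2\lesssim\rho^{|I|-1},\qquad\|\gamma\|_1\lesssim\rho^{|I|-2}\ \text{ if }|I|\ge2 .
\end{equation}

Suppose that $|I|=2$ and that $O_x$ consists of two creators. Apply \eqref{wick} to the vectors $\Psi$ and $b_j\Psi$, and bound the frozen kernels with $\|\gamma\|_1\lesssim1$ and \eqref{ann}. This gives
\begin{equation}\label{pair}
\Big\|\sum_x\gamma(x)O_x\Psi\Big\|\lesssim\rho+\alpha^{1/2},\qquad
\Big\|\sum_x\gamma(x)O_x\,b_j\Psi\Big\|\lesssim\rho\alpha^{1/2}+\alpha\ell^{1/2}.
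\end{equation}

We can now estimate the expectation of \eqref{contr} for $m=4$.
\begin{itemize}
\item The term with $|I|=4$ is the number $\ev{\Omega,(\mathcal L_1Y)\Omega}=-i\ev{\Omega,Yw}$.
\item The terms with $|I|=3$ are $\mathcal O(\rho\alpha\ell^{1/2})$, by \eqref{gamma} and \eqref{ann}.
\item For $|I|=2$ we have $\|W_I^\dagger\Psi\|\lesssim\rho+\alpha^{1/2}$. This follows from \eqref{ann} for the monomials of $W_I$ that contain a creator, and from \eqref{pair} for the others. The two remaining annihilators supply a factor $\alpha\ell^{1/2}$.
\item For $I=\{i\}$, let $A_i$ be the part of $W_I$ with three annihilators. By \eqref{planch}, $\|(W_I-A_i)^\dagger\Psi\|\lesssim\alpha^{1/2}$. Also $\|Y_i\Psi\|\lesssim\alpha$.
\end{itemize}
Hence
\begin{equation}\label{first}
\ev{\mathcal L_1Y}=-i\ev{\Omega,Yw}+\sum_i\ev{A_iY_i}+\mathcal O\big(\alpha\ell^{1/2}(\rho+\alpha^{1/2})\big).
\end{equation}

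For $m=3$ we need a bound on the vector $(\mathcal L_1Y_i)\Psi$. We first note that $\|\mathcal L_1b_j\|\lesssim1$. Indeed, $b_j$ or its adjoint equals $\sum_x\phi(x)c_x$ with $\|\phi\|_2\le1$. Its commutator with $H_1$ is a finite combination of sums $\sum_x\phi(x)n_{x+x'}c_x$. Split each sum into a bounded number of sums $M$ whose terms have disjoint supports. These terms are odd, so $\{M,M^\dagger\}\le\|\phi\|_2^2$. Finally, $W-H_1$ is a constant plus a quadratic operator with bounded symbol.

It follows that, applied to $\Psi$, the terms of \eqref{contr} with $|I|=1$ have norm $\lesssim\alpha\ell^{1/2}$. Those with $|I|=2$ have norm $\lesssim\alpha\ell^{1/2}+\rho\alpha^{1/2}$, by \eqref{ann} and \eqref{pair}. The term with $|I|=3$ is linear in the fields and has norm $\lesssim\|\gamma\|_2\lesssim\rho^2$. Thus
\begin{equation}\label{three}
\|(\mathcal L_1Y_i)\Psi\|\lesssim\alpha\ell^{1/2}+\rho^2 .
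\end{equation}

\subsection{The decay term}

The term $\ev{A_iY_i}$ in \eqref{first} describes the decay of one excitation into three. The direct bound $\mathcal O(\alpha)$ would restrict us to $T\ll1/\alpha$. We remove this term by one normal form step with a regularized denominator.

The kernel of $A_i=a(F_i)$ is $e^{-ire_\alpha(p_1+p_2+p_3)}$ times a finite combination of chains that does not depend on $s$. Put
\[
\omega=e_\alpha(p_1)+e_\alpha(p_2)+e_\alpha(p_3)-e_\alpha(p_1+p_2+p_3),\qquad
\tilde F_i=\frac{F_i}{\alpha+i\omega},\qquad\tilde A_i=a(\tilde F_i).
\]
The operation $\partial_s+\mathcal L_0$ multiplies these kernels by $-i\omega$. Therefore
\begin{equation}\label{hom}
(\partial_s+\mathcal L_0)\tilde A_i=-A_i+\alpha\tilde A_i .
\end{equation}

\begin{lemma}\label{corr}
$\|\tilde A_i^\dagger\Psi\|+\|(\mathcal L_1\tilde A_i)^\dagger\Psi\|\lesssim\alpha^{-1/2}\ell$.
\end{lemma}

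\begin{proof}
Since $W$ conserves particle number, $F_i$ describes a particle turning into two particles and a hole, or a hole turning into two holes and a particle. After relabelling the momenta, $\omega=\pm\Delta+\mathcal O(\alpha)$ on its support. Lemma~\ref{free}(c) gives $\|\tilde F_i\|_2\lesssim\alpha^{-1/2}\ell$. Moreover,
\begin{equation}\label{laplace}
\tilde F_i=\int_0^\infty d\tau\,e^{-\alpha\tau}e^{-i\omega\tau}F_i ,
\end{equation}
so $\ch{\tilde F_i}\lesssim1/\alpha$. The first bound now follows from Lemma~\ref{chain}.

By \eqref{laplace}, $\tilde A_i$ is a superposition, of mass $\lesssim1/\alpha$, of sums $\sum_x\phi(x)(b_1'b_2'b_3')_x$ with $\|\hat\phi\|_\infty\le1$. The $b_j'$ are site annihilators evolved for a time $\tau$, and the subscript denotes translation by $x$. Expand $\mathcal L_1(b'_1b'_2b'_3)$ by \eqref{contr}. We use only the bound $\|\hat\gamma\|_\infty\le1$, which holds for all $\tau$.

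Consider first the terms in which $O_x$ contains a creator. Their adjoints end with an annihilator. Apply \eqref{planch} to the sum with weight $\phi$, bound the uncontracted $b_j'$ in norm, and apply \eqref{planch} to the sum with weight $\gamma$. Each such term gives $\mathcal O(\alpha^{1/2})$, and their superposition gives $\mathcal O(\alpha^{-1/2})$.

The remaining terms contain only annihilators and have degree $5$, $3$ or $1$. Their kernels are chains. To see this, list the momenta of $O_x$ first. Then $\hat\gamma$ is a function of their sum, and $\hat\phi$ is a function of the sum of all the momenta. These terms thus add up to $\sum_{m=1,3,5}a(G_m)$ with $\ch{G_m}\lesssim1/\alpha$. On the vacuum,
\[
\sum_ma(G_m)^\dagger\Omega=i[W,\tilde A_i^\dagger]\Omega=i(W-W_0-W_0^\dagger)\tilde A_i^\dagger\Omega ,
\]
and the vectors on the left are orthogonal.

Every monomial of $W'=W-W_0-W_0^\dagger$ contains a creator and an annihilator. Cauchy--Schwarz in $x$ gives
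\[
|\ev{\Phi',W'\Phi}|\lesssim\|N^{1/2}\Phi'\|\,\|N^{1/2}\Phi\|,\qquad N=\sum_pa_p^\dagger a_p .
\]
So $W'$ is bounded on the three-excitation sector, uniformly in $L$. Hence $\|a(G_m)^\dagger\Omega\|\lesssim\|\tilde F_i\|_2$, and Lemma~\ref{chain} gives the second bound.
\end{proof}

Define $\tilde Y=Y+\alpha\sum_i\tilde A_iY_i$. Lemmas~\ref{energy} and~\ref{corr} give $|\ev{\tilde Y-Y}|\lesssim\alpha^{3/2}\ell\le\alpha\kappa(T)$. By \eqref{dY} and \eqref{hom},
\[
\frac d{ds}\ev{\tilde Y}=\alpha\Big\langle\mathcal L_1Y-\sum_iA_iY_i\Big\rangle
+\alpha^2\sum_i\Big\langle\tilde A_iY_i+(\mathcal L_1\tilde A_i)Y_i+\tilde A_i\,\mathcal L_1Y_i\Big\rangle .
\]
Using \eqref{first}, \eqref{three}, Lemma~\ref{corr} and $\|Y_i\Psi\|\lesssim\alpha$, we find
\[
\frac d{ds}\ev{\tilde Y}=-i\alpha\ev{\Omega,Yw}+\mathcal O\big(\alpha^{5/2}\ell^{3/2}+\alpha^2\ell^{1/2}\rho+\alpha^{3/2}\ell\rho^2\big).
\]
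Uniformly in $u$, we have $\int_0^T\rho\,ds\lesssim T^{2/3}$ and $\int_0^T\rho^2ds\lesssim T^{1/3}$. With $\kappa=\kappa(T)\le1$, the integrated error is $\lesssim\alpha(\kappa^3+\kappa^2+\kappa)\lesssim\alpha\kappa$. This proves \eqref{four}. \qed

\section{Conclusions}

For a quench from the Fermi sea, the non-Markovian kinetic equation gives the leading change of the momentum distribution up to times $\alpha^{-3/2}$, apart from logarithms, in any dimension and uniformly in the volume. In the half-filled XXZ chain the second-order plateau persists for all times.

The results have limits. Theorem~\ref{T1} stops short of the kinetic time $\alpha^{-2}$, and its weight vanishes on the Fermi surface, so it says nothing about the discontinuity there. Theorem~\ref{T2} is a mean-square statement and does not exclude rare revivals. It concerns the plateau \eqref{f2}, not the late-time solution of the nonlinear equation. Both proofs rely on the low energy of the initial state, and we do not expect the error exponents to be optimal.

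\section*{References}
\begin{thebibliography}{99}
\bibitem{MK} Moeckel M and Kehrein S 2008 \textit{Phys. Rev. Lett.} \textbf{100} 175702
\bibitem{KWE} Kollar M, Wolf F A and Eckstein M 2011 \textit{Phys. Rev.} B \textbf{84} 054304
\bibitem{NI} Nessi N and Iucci A 2014 Equations of motion for the out-of-equilibrium dynamics of isolated quantum systems from the projection operator technique, arXiv:1408.5101
\bibitem{ESY} Erd\H os L, Salmhofer M and Yau H-T 2004 \textit{J. Stat. Phys.} \textbf{116} 367
\bibitem{SK} Stark M and Kollar M 2013 Kinetic description of thermalization dynamics in weakly interacting quantum systems, arXiv:1308.1610
\bibitem{ZMT} Zhao C, Marvian I and Tong Y 2026 Efficient classical simulation of weakly interacting fermion dynamics, arXiv:2608.19448
\bibitem{CC} C\'ardenas E and Chen T 2023 Quantum Boltzmann dynamics and bosonized particle-hole interactions in fermion gases, arXiv:2306.03300
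\bibitem{MNST} Madsen P S, Nam P T, Spohn H and Tran M-B 2026 On the asymptotic behavior at the kinetic time of a weakly interacting Fermi gas, arXiv:2605.13499
\bibitem{KRSM} Karrasch C, Rentrop J, Schuricht D and Meden V 2012 \textit{Phys. Rev. Lett.} \textbf{109} 126406
\bibitem{CCE} Collura M, Calabrese P and Essler F H L 2015 Quantum quench within the gapless phase of the spin-1/2 Heisenberg XXZ spin-chain, arXiv:1507.03492
\bibitem{Yau} Yau H-T 1991 \textit{Lett. Math. Phys.} \textbf{22} 63
\bibitem{Brenier} Brenier Y 2000 \textit{Commun. Partial Differ. Equ.} \textbf{25} 737
\bibitem{Hastings} Hastings M B 2022 Perturbation theory and the sum of squares, arXiv:2205.12325
\bibitem{Stein} Stein E M 1993 \textit{Harmonic Analysis} (Princeton: Princeton University Press) chapter VIII
\bibitem{Tetelman} Tetel'man M G 1982 \textit{Sov. Phys. JETP} \textbf{55} 306
\bibitem{GM} Grabowski M P and Mathieu P 1995 \textit{Ann. Phys.} \textbf{243} 299
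\end{thebibliography}

\end{document}
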